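# A short proof of Bowen's formula for rational graph-directed Markov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arimitsu, Jaerisch, Sumi and Watanabe proved Bowen's formula, with positive and finite Hausdorff measure, for non-elementary, expanding, irreducible, aperiodic rational graph-directed Markov systems satisfying the backward separating condition. We give a short proof that uses only finite sums, normal families and Koebe's theorems. It needs no periodic points, topological exactness, spectral theory or conformal measures. Aperiodicity and non-elementarity are not assumed, and a short additional argument gives the result under the open set condition.

## 1. Introduction

### Setting

A *rational graph-directed Markov system* (GDMS) [SW] is a finite directed multigraph $(V,E)$ with a non-constant rational map $g_e$ on each edge. In [AJSW] an edge carries a finite set of maps; replacing it by parallel edges gives the same system.

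We write $w:i\to j$ for a path $w=e_1\cdots e_n$ from $i$ to $j$, and put $|w|=n$ and $g_w=g_{e_n}\circ\dots\circ g_{e_1}$. The empty path at a vertex carries the identity. The system is *irreducible* if there is a non-empty path from $i$ to $j$ for all $i,j\in V$.

Let $X$ be the space of infinite paths, with shift $\sigma$. Let $X_i$ consist of the paths starting at $i$, and $[w]$ of those beginning with $w$. The first $n$ edges of $\xi\in X$ form the path $\xi|n$. Distances $d$, open discs $B(z,r)$ and derivative norms $\|g'\|$ are spherical.

For a family $\mathcal G$ of rational maps, let $J(\mathcal G)$ be the set of points having no neighbourhood on which $\mathcal G$ is equicontinuous. Put
$$J_i=J(\{g_w: w\text{ starts at }i\}),\qquad J=\bigcup_{i\in V}J_i,\qquad J_\xi=J(\{g_{\xi|n}:n\ge1\}).$$
Then $J$ is the Julia set of the system. The skew product on $X\times\widehat{\mathbb C}$, its Julia set and its derivatives are
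$$f(\xi,z)=(\sigma\xi,g_{\xi_1}(z)),\qquad \Lambda=\overline{\bigcup_{\xi\in X}\{\xi\}\times J_\xi},\qquad D_n(\xi,z)=\|g_{\xi|n}'(z)\|.$$
The system is *expanding* if $J\neq\emptyset$ and there are $c\in(0,1]$ and $\lambda>1$ with $D_n\ge c\lambda^n$ on $\Lambda$ for all $n$. In that case, let $P(t)$ be the topological pressure of $-t\log D_1$ for $f|_\Lambda$.

A family $(L_i)_{i\in V}$ of subsets of $\widehat{\mathbb C}$ is *backward invariant* if $g_w^{-1}(L_j)\subset L_i$ for all $w:i\to j$. Call it *separating* if
$$g_e^{-1}(L_j)\cap g_{e'}^{-1}(L_{j'})=\emptyset\quad\text{for all distinct edges } e:i\to j,\ e':i\to j'.$$
The *backward separating condition* says that $(J_i)$ is separating. The *open set condition* says that some backward invariant family of non-empty open sets is separating.

**Theorem.** *For an irreducible expanding rational GDMS, $P$ has a unique zero $\delta$, and $\delta\ge 0$. Moreover:*

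*(a) $\mathcal H^\delta(J)<\infty$ and $\overline{\dim}_B J\le\delta$.*

*(b) Under the backward separating condition, $\mathcal H^\delta(J)>0$. Hence $\dim_HJ=\dim_BJ=\delta$.*

*(c) The conclusions of (b) also hold under the open set condition.*

### Previous results

The formula goes back to Bowen [B] and Ruelle [Rue].

For non-elementary systems (those with $\#J_i\ge3$ for all $i$) that are also aperiodic, (a) and (b) are Main results D and E of Arimitsu, Jaerisch, Sumi and Watanabe [AJSW]. They define irreducibility through the shift $(X,\sigma)$. For non-elementary systems this agrees with our definition, because every vertex then starts an infinite path.

Their proof has three stages.

1. They prove that repelling periodic points are dense in $\Lambda$, using the corresponding theorem for rational semigroups.
2. They deduce that $f|_\Lambda$ is topologically exact, through an analysis of exceptional points.
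3. They apply the Ruelle–Perron–Frobenius theorem and an entropy bound to obtain a conformal measure. They estimate it on discs using hyperbolicity and Koebe's theorem.

The later paper [A] records topological transitivity without aperiodicity, and also works with conformal measures. For rational semigroups, which are the case of one vertex, (a) and (c) are due to Sumi [S]. His proof combines a conformal measure with an ordering of equivalence classes of inverse branches.

The simplest related proof we know is Rugh's measure-free proof for a single conformal repeller [Rug, Part I]; see also Falconer [F]. Rugh's conclusion on Hausdorff measure assumes topological exactness, so quoting it here would still require stages 1 and 2. It also does not apply directly to (a) or (c), where $f$ need not descend to a map on the sets $J_i$.

### What is new

We replace stages 1 and 2 by a counting argument, Lemma 1. Expansion makes all relevant preimages simple. A non-empty backward invariant family is therefore either infinite, in which case Montel's theorem applies, or all the maps are Möbius and a derivative identity applies.

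Lemma 1 gives no mixing, but it is enough to compare sums over preimages at different points. We then adapt Rugh's method of sub- and supermultiplicative sums to the skew product. This removes the thermodynamic formalism of stage 3.

Sections 2–5 contain the whole proof of (a) and (b), including the identification of the pressure. No result about rational semigroups, GDMSs or repellers is quoted. In particular, Main results A–C of [AJSW] are neither used nor reproved.

Part (c) appears to be new for graph-directed systems. Its proof, in Section 6, uses the volume argument familiar from self-similar sets [H].

### Classical facts used

**Normal families** [Ah, CG]. A family of meromorphic functions is equicontinuous on an open set if and only if its spherical derivatives are locally uniformly bounded there (Marty). This holds if the family omits three fixed values (Montel).

**Koebe's theorems** [CG, Chapter I]. There is an absolute constant $\kappa\ge1$ with the following property. Let $0<r\le R\le\frac12$, let $\gamma:B(p,2R)\to B(\gamma(p),1)$ be univalent, and put $s=\|\gamma'(p)\|$. Then
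$$\frac s\kappa\le\|\gamma'\|\le\kappa s\ \text{ on }B(p,R),\qquad B\Big(\gamma(p),\frac{sr}\kappa\Big)\subset\gamma(B(p,r))\subset B(\gamma(p),\kappa sr).\tag{K}$$
These are the distortion and one-quarter theorems. Indeed, after rotating $p$ and $\gamma(p)$ to $0$, everything lies in the unit disc, where the spherical and Euclidean metrics are comparable.

**The definition of pressure** [W, §9.1]. Give $\Lambda$ the metric
$$\tilde d((\xi,z),(\tau,y))=\max\{2^{-m},d(z,y)\},$$
where $m$ is the length of the longest common prefix of $\xi$ and $\tau$. A set is *$(n,\eta)$-spanning* or *$(n,\eta)$-separated* if it is $\eta$-dense or $\eta$-separated, respectively, for the metric $\max_{0\le k<n}\tilde d(f^kx,f^kx')$. Then
$$P(t)=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\inf_{A\text{ spanning}}\sum_{x\in A}D_n(x)^{-t}
=\sup_{\eta>0}\limsup_{n\to\infty}\frac1n\log\sup_{A\text{ separated}}\sum_{x\in A}D_n(x)^{-t}.$$

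From now on the system is irreducible and expanding, and $M=\max_{e,z}\|g_e'(z)\|$. Constants implied by $\lesssim$ and $\asymp$ depend only on the system and the exponent $t$.

## 2. Backward invariant sets

A non-constant rational map $g$ is continuous and open, so $J(\mathcal G\circ g)=g^{-1}(J(\mathcal G))$ for every family $\mathcal G$. In particular $J_\xi=g_{\xi_1}^{-1}(J_{\sigma\xi})$. The map $f$ is also continuous and open, so $f^{-1}$ commutes with closure. Hence $f^{-1}(\Lambda)=\Lambda$.

We check that $\Lambda\ne\emptyset$. Choose $j$ with $J_j\neq\emptyset$. If $u$ ends at $j$, the family $\{g_{uw}\}_w$ has Julia set $g_u^{-1}(J_j)\ne\emptyset$, so its derivatives are unbounded. By irreducibility, every path therefore has extensions $v$ with $\max\|g_v'\|$ arbitrarily large. Extending repeatedly gives $\xi\in X$ with $\sup_n\max\|g_{\xi|n}'\|=\infty$, and then $J_\xi\ne\emptyset$.

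Let $Y_i=\{z:(\xi,z)\in\Lambda\text{ for some }\xi\in X_i\}$. This is a compact subset of $J_i$. Suppose $w:i\to j$ and $(\tau,g_w(y))\in\Lambda$ with $\tau\in X_j$. Then $(w\tau,y)\in\Lambda$. Thus
$$w:i\to j,\quad g_w(y)\in Y_j\quad\Longrightarrow\quad y\in Y_i\ \text{ and }\ \|g_w'(y)\|\ge c\lambda^{|w|}.\tag{1}$$

**Lemma 1.** *Let $L_i\subset Y_i$ be closed sets, not all empty, forming a backward invariant family. Then $L_i=J_i$ for all $i$. In particular, $Y_i=J_i$.*

*Proof.* It suffices to show $J_i\subset L_i$. Let $w:i\to j$. By (1), $L_j$ contains no critical value of $g_w$, so
$$\#L_i\ge\deg g_w\cdot\#L_j.$$
By irreducibility, either all the $L_i$ are infinite or they all have the same finite, positive cardinality.

In the first case, each $g_w$ with $w:i\to j$ omits the infinite set $L_j$ on the complement of $L_i$. There are finitely many $j$, so Montel's theorem gives $J_i\subset L_i$. (This step is the standard minimality argument; compare [HM].)

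In the second case, each $g_w$ is a Möbius map sending $L_i$ onto $L_j$. Fix $p\in L_i$. By (1), $\|g_w'(p)\|\ge c$ for every $w$ starting at $i$. In the chordal metric $\chi\le2$, the Möbius identity $(g(z)-g(p))^2=g'(z)g'(p)(z-p)^2$ gives
$$\|g_w'(z)\|=\frac{\chi(g_w(z),g_w(p))^2}{\|g_w'(p)\|\,\chi(z,p)^2}\le\frac4{c\,\chi(z,p)^2}\qquad(z\ne p).$$
Hence $J_i\subset\{p\}\subset L_i$. ∎

From now on we use (1) with $J_i$ in place of $Y_i$.

## 3. Inverse branches

**Lemma 2.** *There is $R\in(0,\frac14]$ with the following property. If $w:i\to j$ and $p=g_w(y)\in J_j$, then $g_w$ has a holomorphic inverse branch $\gamma:B(p,2R)\to B(y,1)$ with $\gamma(p)=y$. In particular, (K) holds with $s=\|g_w'(y)\|^{-1}$.*

*Proof.* Fix $N$ with $c\lambda^N\ge2$. By (1) and compactness, there is $R\in(0,c/4]$ such that
$$\|g_w'(z)\|\ge\tfrac12c\lambda^{|w|}\quad\text{whenever } w:i\to j,\ |w|\le N,\ d(g_w(z),J_j)<2R.$$
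For $|w|\le N$, the disc $B(p,2R)$ thus contains no critical value of $g_w$. So $\gamma$ exists, and $\|\gamma'\|\le2/c$ shows that its image lies in $B(y,1)$.

If $|w|=N$, then $\|\gamma'\|\le1$, so $\gamma$ maps $B(p,2R)$ into $B(y,2R)$, and $y\in J_i$. For a general $w$, cut blocks of length $N$ off its end until fewer than $N$ edges remain, and compose the corresponding branches. ∎

The next lemma supplies both the spanning sets for the pressure and the covers for the Hausdorff measure. A *$\rho$-net* is a finite set $F\subset\Lambda$ such that every point of $\Lambda$ is at distance less than $\rho$ from $F$.

**Lemma 3.** *Let $F$ be a $\rho$-net, where $\rho\le R$. For each $x=(\xi,z)\in\Lambda$ and $n\ge0$, there is $x'=(\xi',z')\in f^{-n}(F)$ with*
$$\frac1\kappa\le\frac{D_n(x')}{D_n(x)}\le\kappa,\qquad d(z,z')<\frac{\kappa\rho}{D_n(x)},\qquad \tilde d(f^kx,f^kx')\le\frac{\kappa\rho}c\quad(0\le k\le n).$$

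*Proof.* Choose $(\tau,q)\in F$ within distance $\rho$ of $f^nx$. Since $\rho<1$, the paths $\tau$ and $\sigma^n\xi$ start at the same vertex. Let $\gamma$ be the inverse branch of $g_{\xi|n}$ sending $g_{\xi|n}(z)$ to $z$, and put $x'=((\xi|n)\tau,\gamma(q))$.

The first two estimates follow from (K). For the third, apply (K) to $g_{\xi|k}\circ\gamma$. This is the branch given by Lemma 2 for the last $n-k$ edges of $\xi|n$, and it has $s\le1/c$. ∎

## 4. Sums over preimages

Fix $t\in\mathbb R$. For $x=(\tau,p)\in\Lambda$ with $\tau\in X_j$, put
$$Z_n(x)=\sum_{x'\in f^{-n}(x)}D_n(x')^{-t}=\sum_{\substack{|w|=n\\ w\text{ ends at }j}}\ \sum_{g_w(y)=p}\|g_w'(y)\|^{-t}.$$
This depends only on $j$ and $p\in J_j$, so we also write it as $Z_n(j,p)$. The chain rule gives
$$Z_{n+m}(x)=\sum_{x'\in f^{-n}(x)}D_n(x')^{-t}Z_m(x').\tag{2}$$

**Lemma 4.** *$P(t)$ is finite, and $Z_n(x)\asymp e^{nP(t)}$ for all $x\in\Lambda$ and $n\ge0$.*

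*Proof.* Let $a_n=\inf_\Lambda Z_n$ and $b_n=\sup_\Lambda Z_n$. Both are positive and finite, since $c\le D_n\le M^n$ on $\Lambda$.

*Step 1: $b_n\lesssim a_n$.* Let $U$ be a disc of radius $R/2$ centred on $J_i$. The closed sets
$$L_j=J_j\setminus\bigcup_{w:i\to j}g_w(U)$$
form a backward invariant family, and $L_i$ misses the centre of $U$. By Lemma 1, they are all empty. By compactness, finitely many of the open sets $g_w(U)$, $w:i\to j$, cover $J_j$.

Finitely many such discs $U$ cover each $J_i$. So there is $N'$ with the following property: for all $i,j$ and all $z\in J_i$, $q\in J_j$, there are a path $w:i\to j$ of length $k\le N'$ and a point $y\in J_i$ with
$$g_w(y)=q,\qquad d(y,z)<R.$$
Then
$$Z_n(i,z)\lesssim Z_n(i,y)\lesssim Z_{k+n}(j,q)\le b_kZ_n(j,q).$$
For the first inequality, pair the preimages of $y$ with those of $z$ using the branches of Lemma 2, and apply (K). For the second, keep only the term given by $(w,y)$ in (2), applied with $(k,n)$ in place of $(n,m)$. The third is (2) with $m=k$. Since $k\le N'$, we get $b_n\lesssim a_n$.

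*Step 2: the growth rate.* By (2), $a_{n+m}\ge a_na_m$ and $b_{n+m}\le b_nb_m$. By Fekete's subadditivity lemma, $\frac1n\log a_n$ tends to its supremum and $\frac1n\log b_n$ tends to its infimum. By Step 1, the two limits equal the same finite number $Q$. Hence $a_n\le e^{nQ}\le b_n$, and so $Z_n(x)\asymp e^{nQ}$.

*Step 3: $Q=P(t)$.* Let $F$ be a $\rho$-net. By Lemma 3, $f^{-n}(F)$ is $(n,\kappa\rho/c)$-spanning. The sum of $D_n^{-t}$ over this set is at most $\#F\cdot b_n$. Letting $n\to\infty$ and then $\rho\to0$ gives $P(t)\le Q$.

Since $D_1>0$ on $\Lambda$, the map $f$ is locally injective on this compact set. So there is $\eta>0$ such that distinct points of $\Lambda$ with the same image are more than $\eta$ apart. Each $f^{-n}(x)$ is therefore $(n,\eta)$-separated, which gives $P(t)\ge Q$. ∎

## 5. Proof of (a) and (b)

### The zero of the pressure

Lemma 4 and the bounds $c\lambda^n\le D_n\le M^n$ give
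$$-h\log M\le P(t+h)-P(t)\le-h\log\lambda\qquad(h>0).$$
Also $P(0)\ge0$, because $Z_n\ge1$ when $t=0$. So $P$ has a unique zero $\delta$, and $\delta\ge0$. From now on $t=\delta$, so that
$$Z_n(x)\asymp1\qquad(x\in\Lambda,\ n\ge0).\tag{3}$$

### The upper bound

Fix an $R$-net $F$. By Lemmas 1 and 3, for each $n$ the *level-$n$ discs*
$$B\big(z',\kappa^2R/D_n(x')\big),\qquad x'=(\xi',z')\in f^{-n}(F),$$
cover $J$. Their radii tend to $0$ uniformly as $n\to\infty$. By (3), the sum of the $\delta$-th powers of their radii is $\lesssim1$. Hence $\mathcal H^\delta(J)<\infty$.

Now let $0<r<\frac12$ and $x=(\xi,z)\in\Lambda$. Take the first $n$ with $D_n(x)\ge1/r$. Then $D_n(x)\le M/r$ and $n\lesssim\log(1/r)$. By Lemma 3, $z$ lies in a level-$n$ disc of radius $\asymp r$. By the bound on the sum of powers, each level has $\lesssim r^{-\delta}$ such discs. So $J$ is covered by $\lesssim r^{-\delta}\log(1/r)$ discs of radius $\lesssim r$, and $\overline{\dim}_BJ\le\delta$. This proves (a). ∎

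### The lower bound

Fix $x_0\in\Lambda$. For $A\subset X\times\widehat{\mathbb C}$, let
$$W_m(A)=\sum_{x'\in A\cap f^{-m}(x_0)}D_m(x')^{-\delta}$$
be the part of the sum $Z_m(x_0)$ that comes from $A$.

Fix $\varepsilon\in(0,R]$, to be chosen below depending only on the system. For $x=(\xi,z)\in\Lambda$ and $0<r\le\varepsilon/\kappa$, let $n=n(x,r)\ge0$ be the largest integer such that $\kappa rD_k(x)\le\varepsilon$ for all $k\le n$. Then
$$\frac{\varepsilon}{\kappa Mr}<D_n(x)\le\frac\varepsilon{\kappa r}.\tag{4}$$
For $k\le n$, let $\gamma_k$ be the inverse branch of $g_{\xi|k}$ sending $g_{\xi|k}(z)$ to $z$. By (K),
$$B(z,r)\subset\gamma_k\big(B(g_{\xi|k}(z),\varepsilon)\big).\tag{5}$$
Taking $k=n$, we see that $f^n$ is injective on $[\xi|n]\times B(z,r)$, and that $D_n\ge D_n(x)/\kappa$ on this set. Together with (3) and (4), this gives
$$W_m\big([\xi|n]\times B(z,r)\big)\le\Big(\frac\kappa{D_n(x)}\Big)^{\delta}Z_{m-n}(x_0)\lesssim r^\delta\qquad(m\ge n).\tag{6}$$

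Now assume the backward separating condition. Choose $\varepsilon$ smaller than all the distances between the disjoint compact sets $g_e^{-1}(J_j)$ and $g_{e'}^{-1}(J_{j'})$ occurring in that condition.

Suppose $\xi\in X_i$, and let $(\tau,y)\in\Lambda\cap(X_i\times B(z,r))$. We claim that $\tau|n=\xi|n$. Otherwise the longest common prefix $u$ of $\xi$ and $\tau$ has length $k<n$. It is followed by distinct edges $e$ and $e'$, ending at $j$ and $j'$, say. Then
$$g_u(z)\in g_e^{-1}(J_j),\qquad g_u(y)\in g_{e'}^{-1}(J_{j'}).$$
But $d(g_u(z),g_u(y))<\varepsilon$ by (5), a contradiction.

By the claim, (6) and the equality $Y_i=J_i$, for every $z\in J_i$ and $r\le\varepsilon/\kappa$ we have
$$W_m\big(X_i\times B(z,r)\big)\lesssim r^\delta\quad\text{for all large }m.\tag{7}$$

Suppose $\mathcal H^\delta(J)=0$. Then $\delta>0$, since $J\ne\emptyset$. We can cover each compact set $J_i$ by finitely many discs $B(z_{il},r_{il})$, with $z_{il}\in J_i$ and $\sum_{i,l}r_{il}^\delta$ as small as we please. The sets $X_i\times B(z_{il},r_{il})$ cover $\Lambda$. For large $m$, (3) and (7) give
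$$1\lesssim Z_m(x_0)=W_m(\Lambda)\lesssim\sum_{i,l}r_{il}^\delta,$$
a contradiction. So $\mathcal H^\delta(J)>0$, and with (a) this proves (b). ∎

## 6. Proof of (c)

Separation was used only to pass from (6) to (7). Let $(O_i)$ be a family of open sets as in the open set condition, and take $\varepsilon=R$. We prove (7) with $B(z,r/2)$ in place of $B(z,r)$, which suffices for the last paragraph of Section 5.

Outside $\overline{O_i}$, each $g_w$ with $w:i\to j$ omits $O_j$. So $J_i\subset\overline{O_i}$ by Montel's theorem. The continuous function $p\mapsto\operatorname{area}(O_j\cap B(p,R))$ is therefore positive on the compact set $J_j$, and
$$\operatorname{area}(O_j\cap B(p,R))\gtrsim1\qquad(p\in J_j).\tag{8}$$

Fix $z\in J_i$ and $r\le\varepsilon/\kappa$, and let $A=\Lambda\cap(X_i\times B(z,r/2))$. Each $x=(\xi,y)\in A$ determines the path $\xi|n(x,r)$. Let $\mathcal U$ consist of those paths in this collection that have no proper prefix in the collection. For each $u\in\mathcal U$, choose a point of $A$ determining $u$, and call its second coordinate $y_u$.

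The sets $[u]\times B(y_u,r)$, $u\in\mathcal U$, cover $A$, and each satisfies (6). It remains to show that $\#\mathcal U\lesssim1$.

For $u:i\to j$ in $\mathcal U$, let $p=g_u(y_u)\in J_j$, and let $\gamma$ be the inverse branch of $g_u$ sending $p$ to $y_u$. Put
$$\Omega_u=\gamma\big(O_j\cap B(p,R)\big)\subset g_u^{-1}(O_j).$$
By (4) and (K), $\|\gamma'\|\asymp r$ on $B(p,R)$. So $\Omega_u$ lies within distance $\lesssim r$ of $z$, and by (8) it has area $\gtrsim r^2$.

The sets $\Omega_u$ are pairwise disjoint. Indeed, distinct $u,u'\in\mathcal U$ begin with $ve$ and $ve'$ for some path $v$ and distinct edges $e,e'$, ending at $l$ and $l'$, say. By backward invariance, $g_v$ maps $\Omega_u$ and $\Omega_{u'}$ into the disjoint sets $g_e^{-1}(O_l)$ and $g_{e'}^{-1}(O_{l'})$. Comparing areas gives $\#\mathcal U\lesssim1$. ∎
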